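\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,geometry}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\pr{{\operatorname{pr}}}
\def\tr{{\operatorname{tr}}}
\def\K{{\mathcal{K}}}
\def\R{{\mathbb{R}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Gaussian comparison under adaptive covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find sharp bounds for the probability that a continuous martingale in $\R^d$ ends in a convex set when its covariance rate is chosen adaptively between $a^2$ and $b^2$ times a reference covariance. Among convex sets of a given Gaussian probability, half-spaces are extremal in every dimension. Consequently, a test with a convex acceptance region and level $\alpha\leq 1/2$ under the larger covariance has size at most $2b\alpha/(a+b)$. This constant was known for tests of a scalar, while the general bound available in higher dimensions was $2\alpha$. For a constant reference covariance and $a<b$, only half-spaces give equality. Nevertheless, every convex test approaches the bound as $\alpha\to0$, and the chi-square test approaches it at each fixed level as $d\to\infty$. As an application, we calibrate multivariate tests for data whose conditional covariances depend on the past and are known only up to bounds.
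\end{abstract}

\section{Introduction}
\subsection{Conservative covariances and adaptively chosen variances}

Tests are often calibrated with an upper bound for an unknown covariance. If the underlying estimator is Gaussian, the theorem of \citet{and55} shows that this is safe whenever the acceptance region is convex and symmetric about the origin. \citet{fog26} recently showed that symmetry is unnecessary at levels $\alpha\leq1/2$.

When data are collected sequentially, the covariance of an observation may depend on the earlier ones. This happens in response-adaptive experiments \citep{had21}, in models with uncertain volatility \citep{pen10}, and when an experimenter changes the precision of a measurement after looking at the data \citep{pen20}. The natural limit of a normalized sum is then the endpoint $M_1$ of a continuous martingale with a random covariance rate. It need not be Gaussian, and an upper bound on the covariance no longer makes a test conservative.

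For a one-sided test of a scalar, the loss is known exactly. If the variance rate is confined to $[a^2,b^2]$, then for $c\geq0$
\begin{align}\label{eq:scalar}
\sup_M\ \pr(M_1>c)=\frac{2b}{a+b}\,\Phi(-c/b),
\end{align}
where $\Phi$ is the standard normal distribution function. The worst martingale has volatility $b$ below $c$ and volatility $a$ above it. It is the oscillating Brownian motion of \citet{kei78}, and control problems of this kind go back to \citet{mcn83}. \citet{pen20} applied \eqref{eq:scalar} to testing and gave accurate approximations for the two-sided case. \citet{li25} developed tests for a scalar mean under the same uncertainty.

\subsection{Towards the multivariate problem}

For $d>1$, the usual statistics, such as $\|x\|^2$, $\max_i x_i$ and the norm of the projection of $x$ onto a convex cone, have convex acceptance regions. The following question then arises. If a convex region $\K$ has level $\alpha$ under the largest permitted covariance, how large can $\pr(M_1\notin\K)$ be, and which regions are least favorable? In the language of sublinear expectations, this asks for the extreme values of the capacity of a multivariate $G$-normal distribution \citep{pen10,den11}. For a given $\K$, dynamic programming leads to a fully nonlinear heat equation with discontinuous data. We know of no explicit solution beyond half-spaces, and to our knowledge the question has been open for every $d\geq2$.

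Existing tools leave a gap. Comparisons of martingales with Gaussian processes, such as those of \citet{haj85} and \citet{sha10}, concern expectations of functions whose second derivatives have a sign, which excludes indicators. A union bound based on \eqref{eq:scalar} ignores the overlap between the half-spaces that make up the rejection region. The best general bound we know comes from an observation of Maurey: $M_1$ is the average of two dependent Gaussian vectors, each having the largest covariance \citep[Proposition 8]{eld14}; see also \citet[Proposition 3.1]{biz25}. Convexity then gives $\pr(M_1\notin\K)\leq2\alpha$. This bound does not use the lower covariance bound, and so doubles the level even when $a$ is close to $b$.

We answer the question in every dimension and at every level. For $\alpha\leq1/2$ the answer is the scalar value $2b\alpha/(a+b)$.

\section{Comparison under adaptive covariance}

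Fix $0<a\leq b$. Let $A_t$, $0\leq t\leq1$, be deterministic positive semidefinite $d\times d$ matrices with integrable entries, and let $Y\sim\mathcal N_d(0,\int_0^1A_t\,dt)$. Call a continuous $\R^d$-valued martingale $M$, on any filtered probability space, \emph{admissible} if $M_0=0$ and
\begin{align}\label{eq:adm}
\langle M\rangle_t=\int_0^tC_s\,ds,\qquad a^2A_s\preceq C_s\preceq b^2A_s
\end{align}
for almost every time $s$ and outcome. Here $\preceq$ is the Loewner order. The process $C$ may depend on the past in any way.

For $\rho>0$, define the distribution function
\begin{align*}
\Psi_\rho(z)=\begin{cases}\dfrac{2\rho}{1+\rho}\,\Phi(z/\rho),&z\leq0,\\[8pt]
1-\dfrac{2}{1+\rho}\,\Phi(-z),&z\geq0,\end{cases}
\end{align*}
and put $\Theta_\rho=\Psi_\rho\circ\Phi^{-1}$. With $\Theta_\rho(0)=0$ and $\Theta_\rho(1)=1$, this is an increasing homeomorphism of $[0,1]$.

\begin{theorem}\label{thm:main}
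For every admissible $M$ and every closed convex set $\K\subseteq\R^d$,
\begin{align}\label{eq:main}
\Theta_{a/b}\{\pr(bY\in\K)\}\ \leq\ \pr(M_1\in\K)\ \leq\ \Theta_{b/a}\{\pr(aY\in\K)\}.
\end{align}
\end{theorem}

We prove this in \S\ref{sec:proof}, starting from the idea behind the theorem of \citet{fog26}: by Ehrhard's inequality, $\Phi^{-1}$ of the Gaussian probability of a translate of $\K$ is a concave function $H$ of the translation. Concavity determines the sign of the effect of a change in covariance, apart from one term in the direction of $\nabla H$. That term is the same as in the scalar problem. We therefore compose the scalar solution $\Psi_\rho$ with $H$ and evaluate the result along $M$, which produces a submartingale or a supermartingale. The differential equation satisfied by $H$ is the one used by \citet{bor03}.

Above the median $\Theta_\rho$ is affine, and the lower bound takes a simple form.

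\begin{corollary}\label{cor:size}
Let $M$ be admissible. If $\K$ is closed and convex and $\pr(bY\notin\K)\leq1/2$, then
\begin{align*}
\pr(M_1\notin\K)\leq\frac{2b}{a+b}\,\pr(bY\notin\K).
\end{align*}
If $f:\R^d\to\R$ is quasiconvex and lower semicontinuous and $\pr\{f(bY)\geq c\}\leq1/2$, then
\begin{align*}
\pr\{f(M_1)\geq c\}\leq\frac{2b}{a+b}\,\pr\{f(bY)\geq c\}.
\end{align*}
\end{corollary}

The bounds are sharp in three senses. Infima and suprema below are over admissible martingales.

\begin{theorem}\label{thm:sharp}
Suppose that $a<b$ and $A_t=I_d$ for all $t$.
\begin{enumerate}
\item[(i)] Let $\K\neq\R^d$ be closed and convex with nonempty interior. Either inequality in \eqref{eq:main} is an equality for some admissible $M$ if and only if $\K$ is a half-space.
\item[(ii)] Fix $d$. Uniformly over closed convex sets $\K\neq\R^d$, as $\alpha=\pr(bY\notin\K)\to0$,
\begin{align*}
\sup_M\ \pr(M_1\notin\K)=\left\{\frac{2b}{a+b}+o(1)\right\}\alpha.
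\end{align*}
\item[(iii)] Fix $p\in(0,1)$, and let $\K_d\subset\R^d$ be the centered Euclidean ball with $\pr(bY\in\K_d)=p$. Then $\inf_M\pr(M_1\in\K_d)\to\Theta_{a/b}(p)$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} and part (i) answer the question of the introduction. Part (ii) gives the worst-case size of each individual test to first order in $\alpha$. Part (iii) shows that symmetry of $\K$, the hypothesis of Anderson's theorem, permits no better dimension-free bound at any level. We do not compute the exact worst-case size of a given region, other than a half-space, at fixed $\alpha$ and $d$.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp} and Corollary \ref{cor:size}}\label{sec:proof}

We prove the two inequalities in \eqref{eq:main} together. For the lower bound, replace $A_t$ by $b^2A_t$ and put $\rho=a/b$. For the upper bound, replace $A_t$ by $a^2A_t$ and put $\rho=b/a$. Condition \eqref{eq:adm} becomes, respectively,
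\begin{align*}
\text{(L)}\quad\rho\leq1,\quad\rho^2A_t\preceq C_t\preceq A_t;\qquad\qquad
\text{(U)}\quad\rho\geq1,\quad A_t\preceq C_t\preceq\rho^2A_t.
\end{align*}
In both cases we must compare $\pr(M_1\in\K)$ with $\Theta_\rho\{\pr(Y\in\K)\}$. Throughout, $Z\sim\mathcal N_d(0,I_d)$, and $\nabla$ denotes differentiation in $x$.

\subsection{Lemmas for Theorem \ref{thm:main}}

The inequality of \citet{ehr83} states that, for the standard Gaussian measure $\gamma_d$, convex sets $\mathcal A$ and $\mathcal B$ with measures in $(0,1)$, and $\lambda\in[0,1]$,
\begin{align*}
\Phi^{-1}[\gamma_d\{\lambda\mathcal A+(1-\lambda)\mathcal B\}]\geq\lambda\Phi^{-1}\{\gamma_d(\mathcal A)\}+(1-\lambda)\Phi^{-1}\{\gamma_d(\mathcal B)\}.
\end{align*}
The concavity assertion in the next lemma is Lemma 3.1 of \citet{fog26}.

\begin{lemma}\label{lem:H}
Let $\K\neq\R^d$ be closed and convex with nonempty interior. For $S\succ0$ and $x\in\R^d$, put
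\begin{align*}
G(S,x)=\pr(x+S^{1/2}Z\in\K),\qquad H(S,x)=\Phi^{-1}\{G(S,x)\}.
\end{align*}
Then $H$ is finite and smooth, $\nabla^2H\preceq0$, and for every symmetric matrix $A$,
\begin{align}\label{eq:heat}
\frac{d}{du}H(S+uA,x)\Big|_{u=0}=\frac12\tr(A\nabla^2H)-\frac12H\,\nabla H^\T A\nabla H.
\end{align}
\end{lemma}
\begin{proof}
The set $\K$ contains a ball and lies in a half-space, so $0<G<1$. Smoothness follows by differentiating the Gaussian density. We have $G(S,x)=\gamma_d\{S^{-1/2}(\K-x)\}$, and convexity gives
\begin{align*}
\K-\{\lambda x+(1-\lambda)y\}=\lambda(\K-x)+(1-\lambda)(\K-y).
\end{align*}
Ehrhard's inequality therefore shows that $H$ is concave in $x$. Finally, the derivative of $G$ with respect to $S$ in the direction $A$ is $\tr(A\nabla^2G)/2$. Since $G=\Phi(H)$ and $\Phi''(z)=-z\Phi'(z)$,
\begin{align*}
\nabla^2G=\Phi'(H)\,(\nabla^2H-H\,\nabla H\nabla H^\T).
\end{align*}
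Dividing by $\Phi'(H)$ gives \eqref{eq:heat}.
\end{proof}

Write $H^+=\max(H,0)$ and $H^-=\max(-H,0)$.

\begin{lemma}\label{lem:drift}
Let $\K$ and $H$ be as in Lemma \ref{lem:H}. Let $S_t$ be deterministic, with $dS_t=-A_t\,dt$ and $S_t\succ0$ on an interval $[0,t_1]$. On this interval, $U_t=\Psi_\rho\{H(S_t,M_t)\}$ is the sum of a local martingale and
$\frac12\int_0^t\Psi_\rho'(H)(D_1+D_2+D_3)\,ds$, where
\begin{align*}
D_1&=\tr\{(C-A)\nabla^2H\},\\
D_2&=H^+\,\nabla H^\T(A-C)\nabla H,\\
D_3&=H^-\,\nabla H^\T(\rho^{-2}C-A)\nabla H.
\end{align*}
Under {\rm(L)}, each $D_j$ is nonnegative and $U$ is a submartingale. Under {\rm(U)}, each $D_j$ is nonpositive and $U$ is a supermartingale.
\end{lemma}
\begin{proof}
The function $\Psi_\rho$ is twice continuously differentiable, with $\Psi_\rho'>0$ and
\begin{align*}
\frac{\Psi_\rho''(z)}{\Psi_\rho'(z)}=\begin{cases}-z/\rho^2,&z\leq0,\\-z,&z\geq0.\end{cases}
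\end{align*}
By It\^o's formula and \eqref{eq:heat}, the drift of $U$ is
\begin{align*}
\frac12\Psi_\rho'(H)\left[\tr\{(C-A)\nabla^2H\}+H\,\nabla H^\T A\nabla H+\frac{\Psi_\rho''(H)}{\Psi_\rho'(H)}\,\nabla H^\T C\nabla H\right].
\end{align*}
The last two terms in brackets sum to $D_2$ when $H\geq0$ and to $D_3$ when $H\leq0$.

Under (L), both $C-A$ and $\nabla^2H$ are negative semidefinite, so $D_1\geq0$. The matrices $A-C$ and $\rho^{-2}C-A$ are positive semidefinite, so $D_2,D_3\geq0$. Under (U), the three matrices involving $C$ have the opposite signs. As $0\leq U\leq1$, the resulting local submartingale or supermartingale is a true one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and relation to the nonadaptive comparison}

\begin{proof}
We may assume that $\K$ is neither empty nor $\R^d$. For $\delta>0$, put
\begin{align*}
\K_\delta=\{x:\operatorname{dist}(x,\K)\leq\delta^{1/4}\},\qquad g_\delta(x)=\pr(x+\delta^{1/2}Z\in\K_\delta).
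\end{align*}
The set $\K_\delta$ satisfies the hypotheses of Lemma \ref{lem:H}. Since $\K$ is closed and $\delta^{1/2}=o(\delta^{1/4})$, we have $g_\delta(x)\to1_\K(x)$ for every $x$ as $\delta\downarrow0$.

Let $Y_t\sim\mathcal N_d(0,\int_t^1A_s\,ds)$, and define
\begin{align*}
G_{t,\delta}(x)=E\{g_\delta(x+Y_t)\},\qquad G_t(x)=\pr(x+Y_t\in\K).
\end{align*}
Apply Lemma \ref{lem:drift} to $\K_\delta$ with $S_t=\delta I_d+\int_t^1A_s\,ds$. Then $U_t=\Theta_\rho\{G_{t,\delta}(M_t)\}$, so under (L), for each $t\in[0,1]$,
\begin{align*}
E[\Theta_\rho\{g_\delta(M_1)\}]\geq E[\Theta_\rho\{G_{t,\delta}(M_t)\}].
\end{align*}
By dominated convergence, $G_{t,\delta}\to G_t$ pointwise. Since $\Theta_\rho$ is continuous and fixes $0$ and $1$, a second application of dominated convergence gives
\begin{align}\label{eq:time}
\pr(M_1\in\K)\geq E[\Theta_\rho\{G_t(M_t)\}].
\end{align}
Under (U), the same argument gives \eqref{eq:time} with the inequality reversed. Taking $t=0$ proves both bounds.
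\end{proof}

\begin{remark}
The formula for $\nabla^2G$ shows that $\nabla^2G\preceq0$ wherever $G\geq1/2$. This is the infinitesimal form of the comparison of \citet{fog26}. When $C$ is deterministic, that comparison gives Corollary \ref{cor:size} with the factor $1$. A martingale that starts where $G\geq1/2$ can later enter the region $G<1/2$, and an adaptive covariance can exploit the positive curvature of $G$ there. The function $\Theta_\rho$ is affine on $[1/2,1]$ and bends below $1/2$ by exactly the amount needed to offset this.
\end{remark}

\subsection{Proof of Corollary \ref{cor:size}}

\begin{proof}
For $p\geq1/2$, we have $1-\Theta_{a/b}(p)=2b(1-p)/(a+b)$, which gives the first claim. The set $\{f<c\}$ is the increasing union of the closed convex sets $\{f\leq c-1/j\}$. Apply the lower bound in \eqref{eq:main} to these sets and let $j\to\infty$. By continuity of $\Theta_{a/b}$, the bound holds for $\{f<c\}$, and the second claim follows in the same way.
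\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

After rescaling, we may assume (L) or (U) with $A_t=I_d$ and $\rho\neq1$. For $c\in\R$, let $s_c(x)=1$ if $x\leq c$ and $s_c(x)=\rho$ if $x>c$. A scalar driftless stochastic differential equation has a unique strong solution if its coefficient has bounded variation and is bounded below by a positive constant \citep{nak72}. Thus, given a scalar Brownian motion $\beta$, we can define $\xi$ by
\begin{align}\label{eq:osc}
d\xi_t=s_c(\xi_t)\,d\beta_t,\qquad\xi_0=0.
\end{align}
The law of $\xi_t$ is known \citep{kei78}, and what we need follows quickly from the results above.

\begin{lemma}\label{lem:osc}
For $0<t\leq1$, we have $\pr(\xi_t=c)=0$ and $\pr(\xi_t\leq c)=\Psi_\rho(c/t^{1/2})$.
\end{lemma}
\begin{proof}
The first claim is the upper bound in \eqref{eq:main}, applied to the singleton $\{c\}$ and to $\xi$ stopped at time $t$. For the second, apply Lemma \ref{lem:drift} with $\K=(-\infty,c]$ and $S_u=t-u$. Here $H=(c-x)/(t-u)^{1/2}$ is affine in $x$, while $C=1$ where $H>0$ and $C=\rho^2$ where $H<0$. Hence $D_1=D_2=D_3=0$, and $U$ is a bounded martingale on $[0,t)$. It starts at $\Psi_\rho(c/t^{1/2})$ and converges almost surely to the indicator of $\{\xi_t\leq c\}$.
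\end{proof}

In what follows, $B$ is a standard Brownian motion in $\R^d$.

\begin{proof}[Proof of part (i)]
Let $\K=\{x:\nu^\T x\leq c\}$ with $\|\nu\|=1$. Solve \eqref{eq:osc} with $\beta=\nu^\T B$, and put $M_t=\int_0^ts_c(\xi_u)\,dB_u$. This martingale is admissible and $\nu^\T M=\xi$. Lemma \ref{lem:osc} gives $\pr(M_1\in\K)=\Psi_\rho(c)=\Theta_\rho\{\pr(Y\in\K)\}$.

Conversely, suppose that equality holds for $\K$ and $M$. Apply Lemma \ref{lem:drift} with $S_t=(1-t)I_d$ for $t<1$, so that $U_t=\Theta_\rho\{G_t(M_t)\}$. By that lemma and \eqref{eq:time}, $E(U_t)$ lies between $U_0$ and $\pr(M_1\in\K)$, which are equal. Hence $U$ is a martingale on $[0,1)$ and its drift vanishes. Since the $D_j$ have a common sign, we can fix $t\in(0,1)$ at which the bounds on $C_t$ hold and $D_1=D_2=D_3=0$ almost surely. Write $H=\Phi^{-1}(G_t)$.

Two semidefinite matrices whose product has zero trace have zero product. Thus $D_1=0$ gives $\nabla^2H\,(C_t-I_d)=0$ at $M_t$. On the event $H(M_t)<0$, the identity $D_3=0$ gives $C_t\nabla H=\rho^2\nabla H$. As $\rho\neq1$, on this event
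\begin{align}\label{eq:eik}
\nabla^2H\,\nabla H=0
\end{align}
at $M_t$. The lower bound in \eqref{eq:main}, applied to $M$ stopped at $t$, shows that $M_t$ falls in every ball with positive probability. By continuity, \eqref{eq:eik} holds throughout the open set $\{H<0\}$. This set is nonempty because $\K$ lies in a half-space. The Gaussian convolution $G_t$ is real analytic, and hence so is $H$. Therefore \eqref{eq:eik} holds on all of $\R^d$.

By \eqref{eq:eik}, the integral curves of $\nabla H$ are straight lines traversed at constant speed. Using concavity, we obtain for all $x,y\in\R^d$ and $u\in\R$
\begin{align*}
H(x)+u\|\nabla H(x)\|^2=H\{x+u\nabla H(x)\}\leq H(y)+\nabla H(y)^\T\{x+u\nabla H(x)-y\}.
\end{align*}
The coefficients of $u$ must agree, so $\nabla H(y)^\T\nabla H(x)=\|\nabla H(x)\|^2$. Exchanging $x$ and $y$ and adding gives $\nabla H(x)=\nabla H(y)$. Thus $H$ is affine, and it is not constant because $\inf G_t=0$.

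For $v$ orthogonal to $\nabla H$, the indicators of $\K$ and $\K+v$ have the same Gaussian convolution, and so agree almost everywhere. Both sets are closed and convex with nonempty interior, so $\K=\K+v$. Hence $\K$ is a slab or a half-space. Since $\sup G_t=1$, it is a half-space.
\end{proof}

\begin{proof}[Proof of part (ii)]
Assume (L). The upper estimate is Corollary \ref{cor:size}. For the lower estimate, let $\alpha<1/2$, so that the origin is interior to $\K$, and let $R$ be the distance from the origin to the boundary of $\K$. A supporting half-space at a nearest boundary point gives $\alpha\geq\Phi(-R)$. In particular $R\to\infty$, and we may assume $R\geq1$. Let $\tau$ be the first time at which $B$ meets the boundary of $\K$.

We first show that
\begin{align}\label{eq:hit}
\pr(\tau<1)\geq\{2-o(1)\}\alpha.
\end{align}
Let $x\in\K$ satisfy $R\leq\|x\|\leq R+1$, and put $Z_1=x^\T Z/\|x\|$. On the event $Z_1\leq-(\|Z\|^2+3)/(2R^{1/2})$,
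\begin{align*}
\|x+R^{1/2}Z\|^2\leq R^2+3R+2R^{3/2}Z_1+R\|Z\|^2\leq R^2.
\end{align*}
On this event $x+R^{1/2}Z\in\K$, and by convexity $x+u^{1/2}Z\in\K$ for all $u\in[0,1]$. The probability $\pi_R$ of the event depends only on $R$ and $d$, and tends to $1/2$. The strong Markov property at $\tau$ now gives
\begin{align*}
\alpha=\pr(B_1\notin\K)\leq(1-\pi_R)\,\pr(\tau<1)+\pr\Big(\max_{t\leq1}\|B_t\|>R+1\Big).
\end{align*}
By L\'evy's inequality, the last term is at most $2\,\pr(\|Z\|>R+1)$. For fixed $d$ this is $o\{\Phi(-R)\}$, and hence $o(\alpha)$. This proves \eqref{eq:hit}.

Choose an outer unit normal $\nu$ to $\K$ at $B_\tau$, measurably in $B_\tau$. The process $\beta_u=\nu^\T(B_{\tau+u}-B_\tau)$ is a Brownian motion independent of the past at time $\tau$. Solve \eqref{eq:osc} with this $\beta$ and $c=0$. Let $M_t=\int_0^t\sigma_u\,dB_u$, where $\sigma_u=1$ for $u\leq\tau$ and $\sigma_u=s_0(\xi_{u-\tau})$ for $u>\tau$. Then $M$ is admissible. On $\{\tau<1\}$ we have $\nu^\T(M_1-B_\tau)=\xi_{1-\tau}$, and $M_1\notin\K$ whenever this quantity is positive. By Lemma \ref{lem:osc},
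\begin{align*}
\pr(M_1\notin\K)\geq\{1-\Psi_\rho(0)\}\,\pr(\tau<1)=\frac{\pr(\tau<1)}{1+\rho}.
\end{align*}
Combining this with \eqref{eq:hit} completes the proof.
\end{proof}

\begin{proof}[Proof of part (iii)]
Assume (L), and put $c=\Phi^{-1}(p)$. By the central limit theorem, $\K_d$ has squared radius $d+\{c+o(1)\}(2d)^{1/2}$. In view of Theorem \ref{thm:main}, it suffices to construct admissible martingales with $\pr(M_1\in\K_d)\to\Psi_\rho(c)$. We do so by changing the volatility in the radial direction only.

Let $e_t=B_t/\|B_t\|$ and $W_t=\int_0^te_u^\T dB_u$. Both $W$ and
\begin{align*}
\beta_u=\int_0^{u^{1/2}}(2t)^{1/2}\,dW_t
\end{align*}
are scalar Brownian motions. Solve \eqref{eq:osc} with this $\beta$, and put $r_t=s_c(\xi_{t^2})$. The process $r$ is adapted to the filtration of $B$, and $\xi_1=\int_0^1r_t(2t)^{1/2}\,dW_t$. Define
\begin{align*}
M_t=\int_0^t\sigma_u\,dB_u,\qquad\sigma_t=I_d-(1-r_t)e_te_t^\T.
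\end{align*}
The eigenvalues of $\sigma_t$ are $1$ and $r_t\in\{\rho,1\}$, so $M$ is admissible. Moreover, $E\|M_t-B_t\|^2\leq1$, $|\tr(\sigma_t^2)-d|\leq1$, and $B_t^\T\sigma_t\,dB_t=r_t\|B_t\|\,dW_t$. It\^o's formula gives
\begin{align*}
\|M_1\|^2=\int_0^1\tr(\sigma_t^2)\,dt+2\int_0^1r_t\|B_t\|\,dW_t+2\int_0^1(M_t-B_t)^\T\sigma_t\,dB_t.
\end{align*}
The last integral has second moment at most $1$. Also,
\begin{align*}
E\{\|B_t\|-(dt)^{1/2}\}^2\leq\frac{E(\|B_t\|^2-dt)^2}{dt}=2t,
\end{align*}
where $dt$ in this display is the product of $d$ and $t$. It follows that $(\|M_1\|^2-d)/(2d)^{1/2}-\xi_1\to0$ in $L^2$. The law of $\xi_1$ does not depend on $d$, so Lemma \ref{lem:osc} gives $\pr(M_1\in\K_d)\to\Psi_\rho(c)$.
\end{proof}

\section{Illustration and inference under adaptive covariances}
\subsection{An illustration with the largest coordinate}

Take $A_t=I_d$ and $b=1$, and consider the test that rejects when some coordinate of $M_1$ exceeds $c$, where $\Phi(c)^d=1-\alpha$ and $\alpha\leq1/2$. Put $\kappa=2/(1+a)$. Corollary \ref{cor:size} bounds the size by $\kappa\alpha$. If the coordinates are independent solutions of \eqref{eq:osc} with $\rho=a$, then Lemma \ref{lem:osc} and Bernoulli's inequality show that the size is
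\begin{align*}
1-\{1-\kappa\Phi(-c)\}^d\geq1-(1-\alpha)^\kappa.
\end{align*}
Table \ref{tab:max} shows that these two bounds nearly determine the worst-case size at $\alpha=0.05$, whatever the dimension. Its last column gives the nominal level that guarantees size $0.05$ for every convex test. Maurey's bound would require the nominal level $0.025$ in every row.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\toprule
$a/b$&Lower bound&Upper bound&Adjusted level\\
\midrule
0.90&0.0525&0.0527&0.04750\\
0.75&0.0569&0.0572&0.04375\\
0.50&0.0661&0.0667&0.03750\\
0.25&0.0787&0.0800&0.03125\\
\bottomrule
\end{tabular}
\caption{Bounds, rounded outward, on the worst-case size of the maximum test at nominal level $0.05$. They hold for every $d$.}
\label{tab:max}
\end{table}

Allowing $A_t$ to be singular and to vary with time brings repeated testing within the scope of the theorem. For times $t_1,\ldots,t_m$, the stacked process $(M_{t\wedge t_1},\ldots,M_{t\wedge t_m})$ is admissible for the reference covariance $(v_tv_t^\T)\otimes A_t$, where $v_t$ has entries $1\{t\leq t_i\}$. Thus the factor $2b/(a+b)$ also covers group sequential tests with convex continuation regions, regardless of the number of looks. Applying the upper bound in \eqref{eq:main} to $\K-\theta$ gives a lower bound for the power against a shift $\theta$.

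\subsection{Valid multivariate tests from bounds on the conditional covariance}

Consider a sum $\sum_{k=1}^n\sigma_kZ_k$, where the $Z_k$ are independent standard Gaussian vectors and $\sigma_k$ is determined by $Z_1,\ldots,Z_{k-1}$. Realizing the $Z_k$ as Brownian increments shows that Theorem \ref{thm:main} holds exactly for such sums. For other martingale differences, the conclusion holds in the limit.

\begin{proposition}\label{prop:inference}
For each $n$, let $X_{n1},\ldots,X_{nn}$ be martingale differences in $\R^d$, with $\sup_{n,k}E\|X_{nk}\|^q<\infty$ for some $q>2$. Suppose that their conditional covariances satisfy $a^2\Sigma\preceq C_{nk}\preceq b^2\Sigma$ almost surely, for a fixed $\Sigma\succeq0$, and that
\begin{align*}
n^{1/2}(\hat\theta-\theta_0)=n^{-1/2}\sum_{k=1}^nX_{nk}+o_p(1).
\end{align*}
Let $f$ be continuous and quasiconvex, let $Y\sim\mathcal N_d(0,\Sigma)$, and let $0<\alpha\leq b/(a+b)$. If $\hat c$ converges in probability to a constant $c$ with $\pr\{f(bY)\geq c\}\leq(a+b)\alpha/(2b)$, then
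\begin{align*}
\limsup_{n\to\infty}\ \pr\big[f\{n^{1/2}(\hat\theta-\theta_0)\}\geq\hat c\big]\leq\alpha.
\end{align*}
\end{proposition}

Appendix \ref{app:proof} contains the proof. The conditional covariances need not be observed, and their average need not converge. It is enough to compute the Gaussian critical value under $b^2\Sigma$ at the reduced level $(a+b)\alpha/(2b)$. The bounds must hold at each step, however: Appendix \ref{app:counter} shows that bounds on the total covariance do not suffice.

\appendix
\section{Counterexamples under weaker hypotheses}\label{app:counter}

Suppose that \eqref{eq:adm} is replaced by the requirement $a^2\leq\langle M\rangle_1\leq b^2$, with $d=1$. For a Brownian motion $B$ and $c>0$, put
\begin{align*}
\tau=\inf\{t\geq a^2:B_t\geq c\}\wedge b^2,\qquad M_t=B_{(b^2t)\wedge\tau}.
\end{align*}
Then $\langle M\rangle_1=\tau\in[a^2,b^2]$. By the reflection principle,
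\begin{align*}
\pr(M_1\geq c)=\pr\Big(\max_{a^2\leq t\leq b^2}B_t\geq c\Big)\geq2\Phi(-c/b)-2\Phi(-c/a).
\end{align*}
For $a=1/2$, $b=1$ and $c=\Phi^{-1}(0.95)$, this exceeds $0.098$, whereas the bound of Corollary \ref{cor:size} is less than $0.067$. For any $a<b$, the ratio to the nominal level tends to $2$ as $c\to\infty$.

Convexity is also needed. Take $a<b$, $A_t=I_d$, $M=aB$ and $\K=\{x:\|x\|\geq(a+b)d^{1/2}/2\}$. By the law of large numbers, $\pr(bY\in\K)\to1$ and $\pr(M_1\in\K)\to0$ as $d\to\infty$.

\section{Proof of Proposition \ref{prop:inference}}\label{app:proof}

\begin{proof}
Define $M^n$ and $V^n$ at the times $j/n$ by
\begin{align*}
M^n_{j/n}=n^{-1/2}\sum_{k\leq j}X_{nk},\qquad V^n_{j/n}=n^{-1}\sum_{k\leq j}C_{nk},
\end{align*}
and interpolate linearly. Burkholder's inequality and the moment assumption give
\begin{align}\label{eq:mom}
E\|M^n_t-M^n_s\|^q\leq L|t-s|^{q/2}
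\end{align}
for a constant $L$ independent of $n$. Since $q>2$, Kolmogorov's criterion shows that $M^n$ is tight in the space of continuous paths. The processes $V^n$ are uniformly Lipschitz and are therefore tight as well. Choose a subsequence along which the rejection probability tends to its upper limit and $(M^n,V^n)$ converges in distribution to a pair $(M,V)$.

At the times $j/n$, both $M^n$ and $M^n(M^n)^\T-V^n$ are martingales, and by \eqref{eq:mom} they are uniformly integrable. We may therefore pass to the limit in the martingale identities, tested against bounded continuous functions of the past. It follows that $M$ and $MM^\T-V$ are martingales in the filtration generated by $(M,V)$, so $\langle M\rangle=V$. The inequalities
\begin{align*}
a^2(t-s)\Sigma\preceq V^n_t-V^n_s\preceq b^2(t-s)\Sigma,\qquad s\leq t,
\end{align*}
also pass to the limit. Hence $V$ is absolutely continuous and $M$ is admissible for $A_t=\Sigma$.

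Along the chosen subsequence, $f\{n^{1/2}(\hat\theta-\theta_0)\}-\hat c$ converges in distribution to $f(M_1)-c$. The restriction on $\alpha$ ensures that $\pr\{f(bY)\geq c\}\leq1/2$. By the portmanteau theorem and Corollary \ref{cor:size}, the upper limit of the rejection probability is at most
\begin{align*}
\pr\{f(M_1)\geq c\}\leq\frac{2b}{a+b}\,\pr\{f(bY)\geq c\}\leq\alpha.
\end{align*}
\end{proof}

\end{document}
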